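\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
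\DeclareMathOperator{\divisor}{div}

\begin{document}
\title[Relative and orbifold invariants]{Relative and orbifold invariants by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Counting tangent curves}
Rational curves on a smooth projective variety $X$, with given orders of contact along a smooth divisor $D$, can be counted virtually in two ways. One may let the target expand along $D$ and use the relative stable maps of J.~Li \cite{Li1,Li2}. Or one may follow Cadman \cite{Cad} and use orbifold stable maps to the stack $X_r$ of $r$-th roots of $D$. Cadman and Chen \cite{CC} noticed that the two counts agree for a plane cubic when $r$ is large, and Abramovich, Cadman and Wise \cite{ACW} proved this for every pair $(X,D)$.

We give a short proof of their theorem. It rests on an elementary property shared by the two theories: on the underlying ordinary stable map, \emph{every isolated point of the preimage of $D$ is marked}. Once $(X,D)$ is embedded in a suitable model pair, this property makes the image of the boundary of either moduli space too small to carry a cycle of the virtual dimension. We never have to find out which boundary points can be smoothed.

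\subsection{Statement of the theorem}\label{sec:statement}
The following data are fixed throughout:
\begin{itemize}
\item a smooth projective variety $X$ over $\CC$ with a smooth divisor $D$;
\item an effective class $\beta\in H_2(X,\ZZ)$, where $0$ counts as effective;
\item integers $k_1,\dots,k_n\ge0$ whose sum is $D\cdot\beta$;
\item integers $a_1,\dots,a_n\geq 0$, and classes $\gamma_1,\dots,\gamma_n$ lying in $H^*(X,\QQ)$ if $k_i=0$ and in $H^*(D,\QQ)$ if $k_i>0$.
\end{itemize}
(For a class that is not effective, all moduli spaces below are empty.) Put
\[
\kappa=\max\{D\cdot\beta' : \beta'\text{ and }\beta-\beta'\text{ are effective}\}.
\]
This is finite, being at most $A\cdot\beta$ for any $A$ such that $A$ and $A-D$ are ample. It is at least $D\cdot\beta$, hence at least each $k_i$, and it equals $D\cdot\beta$ if $D$ is nef.

\begin{theorem}\label{thm:main}
For every integer $r>\kappa$,
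\[
\bigg\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i,k_i)\bigg\rangle^{(X,D)}_{0,\beta}
=\bigg\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i,k_i)\bigg\rangle^{X_r}_{0,\beta}.
\]
\end{theorem}

In \cite{ACW} this is stated for sufficiently large and divisible $r$, and the proof there assumes $r>2\max|D\cdot\beta'|$. From now on we fix $r>\kappa$.

\subsection{Conventions}\label{sec:conv}
Curves have genus $0$ and markings $p_1,\dots,p_n$, and Chow groups have rational coefficients.

We write $\oM^\rel(X,D)$ for Li's stack of relative stable maps of class $\beta$ with contact order $k_i$ at $p_i$. We write $\oM^\orb(X_r)$ for the stack of twisted stable maps of class $\beta$ whose $i$-th marking lies in the sector of age $k_i/r$; as in \cite{AV,AGV}, the marked gerbes are not trivialized. Both are proper Deligne--Mumford stacks. Passing to the underlying stable map sends each of them to
\[
M(X,D)=\{f\in\oM_{0,n}(X,\beta) : f(p_i)\in D\text{ whenever }k_i>0\}.
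\]
This closed substack carries the cotangent classes $\psi_i$ and evaluation maps $e_i$, with values in $X$ if $k_i=0$ and in $D$ if $k_i>0$. The two sides of Theorem~\ref{thm:main} are the integrals of the pullback of $\prod\psi_i^{a_i}e_i^*\gamma_i$ over the virtual classes of \cite{Li2} and \cite{AGV}, respectively.

\subsection{Context}
The proof in \cite{ACW} passes through a third moduli space, of relative maps to $X_r$. Its main step shows, by explicit smoothings, that nondegenerate maps are dense in certain stacks of maps to $[\mathbb A^1/\Gm]$. A criterion for local complete intersections and two applications of Costello's pushforward theorem finish the argument. That approach is extended to normal crossings divisors in \cite{BNR}. Crumplin \cite{Cru} describes the components and strata of the universal stack of twisted maps in every genus, together with their dimensions. Tseng and You \cite[Section~4]{TY} gave a different proof, using the degeneration formula and virtual localization; see \cite{FWY} for the statement on cycles. We use none of these tools.

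The closest model for our argument is Gathmann's treatment of a very ample divisor \cite{Gat,GatH}. He takes the closure of the nondegenerate locus in the space of stable maps to $\PP^N$ and pulls that cycle back to $X$. Our condition on isolated points is a small part of his description of this closure. To allow an arbitrary divisor we replace $\PP^N$ by a line bundle over a product of projective spaces. Virtual pullback from a convex ambient space is a technique of Manolache \cite{Man}. The comparison of nondegenerate maps goes back to Cadman \cite{Cad}. From \cite{ACW} we take the ideas of comparing the theories on a simpler target and of bounding $r$ by the degrees of subcurves.

\subsection{Results we quote}
Apart from the construction of the moduli spaces and their virtual classes, we use two formal properties of virtual pullback \cite{Man} and the presentation of Li's obstruction theory in \cite{AMW}. They are stated in Sections~\ref{sec:pullbacks} and~\ref{sec:obs}. They hold in every genus, and none of them concerns root stacks.

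\subsection{Higher genus}
Maulik's example \cite[Section~1.7]{ACW} shows that Theorem~\ref{thm:main} fails in genus $1$. The count below shows where the argument breaks. In our model, maps into the divisor have expected dimension $d-1+g$, where $d$ is the virtual dimension of the relative problem and $g$ is the genus. They can be discarded only when $g=0$.

\section{Method of proof}

\subsection{A model pair}\label{sec:model}
Choose a very ample line bundle $B$ on $X$ such that $B(D)$ is also very ample. The two bundles $B(D)$ and $B$ embed $X$ in a product $P$ of two projective spaces, and $L=\cO_P(1,-1)$ restricts to $\cO_X(D)$. Let $V$ be the total space of $L$, and regard $P$ as the zero section. The equation of $D$ lifts $X\to P$ to a closed embedding
\[
X\hookrightarrow V,\qquad X\cap P=D\ \text{ as schemes}.
\]
Since $D$ is a smooth divisor, $X$ is transverse to $P$. We keep the letter $\beta$ for the images of $\beta$ in $V$ and $P$.

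The fibers of $V\to P$ are affine. A stable map to $V$ is therefore a triple $(C,u,s)$, where $u:C\to P$ is a stable map and $s\in H^0(C,u^*L)$. Let $M(V,P)\subset\oM_{0,n}(V,\beta)$ be defined by the conditions
\begin{gather}
s(p_i)=0\quad\text{whenever }k_i>0,\notag\\
\deg u^*L|_{C'}<r\quad\text{for every subcurve }C'\subseteq C.\label{eq:bound}
\end{gather}
The first condition is closed. The second is open, because a subcurve specializes to a subcurve of the same degree. Maps to $X$ of class $\beta$ satisfy \eqref{eq:bound}, since $r>\kappa$. So we have a closed embedding
\[
\iota:M(X,D)\to M(V,P).
\]
Its image is the open and closed part, with class $\beta\in H_2(X,\ZZ)$, of the substack of maps factoring through $X$.

Let $M^\circ\subset M(V,P)$ be the open substack where $C$ is smooth and $s$ is not identically zero. Let $U\subset M^\circ$ be the closed substack where $\divisor(s)=\sum k_ip_i$. Giving such an $s$ amounts to trivializing the degree zero bundle $u^*L(-\sum k_ip_i)$, so $U$ is a $\Gm$-torsor over the stack $M_{0,n}(P,\beta)$ of maps with smooth domain. Hence $U$ is smooth of dimension
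\[
d=\dim P+c_1(T_P)\cdot\beta+n-2.
\]
We denote its closure in $M(V,P)$ by $\overline U$.

\subsection{Reduction to two statements about virtual classes}\label{sec:reduction}
We treat the two theories together. Let $K(X)$ stand for either $\oM^\rel(X,D)$ or $\oM^\orb(X_r)$. Let $K(V)$ be the stack of the same kind for $(V,P)$, restricted to maps whose underlying stable map satisfies \eqref{eq:bound}. It is open in the proper moduli stack for the projective completion of $V$, and inherits a virtual class. Both of the morphisms
\[
\eps:K(X)\to M(X,D),\qquad \eps:K(V)\to M(V,P)
\]
are proper, the second because the open conditions defining $K(V)$ are conditions on the underlying stable map.

\begin{theorem}\label{thm:model}
In both theories, $\eps_*[K(V)]^\vir=[\overline U]$.
\end{theorem}

\begin{theorem}\label{thm:pullback}
There is a homomorphism
\[
\iota^!:A_*(M(V,P))\to A_*(M(X,D)),
\]
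the same for both theories, such that $\eps_*[K(X)]^\vir=\iota^!\eps_*[K(V)]^\vir$.
\end{theorem}

Together these give
\[
\eps_*\bigl[\oM^\rel(X,D)\bigr]^\vir=\iota^![\overline U]=\eps_*\bigl[\oM^\orb(X_r)\bigr]^\vir
\]
in $A_*(M(X,D))$. All the insertions are defined on $M(X,D)$, so Theorem~\ref{thm:main} follows by the projection formula.

\section{The moduli spaces}

We recall the objects of $K(Y)$, where $(Y,E)$ is either $(X,D)$ or $(V,P)$. In both theories we write $\tC$ for the source curve, $f:C\to Y$ for the underlying stable map, and $c:\tC\to C$ for the projection. We write $s$ for the pullback to $C$ of the canonical section of $\cO_Y(E)$. For $Y=V$ this agrees with the earlier notation.

\subsection{Relative stable maps}\label{sec:relmaps}
An expansion of $Y$ is a chain
\[
Y[\ell]=Y\cup Q_1\cup\dots\cup Q_\ell.
\]
Each \emph{bubble} $Q_j$ is a copy of $\PP(N_{E/Y}\oplus\cO_E)$. One of its two distinguished sections is glued to the preceding component and the other to the next. The free section of $Q_\ell$ is the boundary divisor; for $\ell=0$ the boundary divisor is $E$. Families of expansions are pulled back from those of $\sA=[\mathbb A^1/\Gm]$ along the smooth morphism $Y\to\sA$ defined by $E$ \cite[Section~2.1]{ACFW}.

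A relative map $\tC\to Y[\ell]$ pulls the boundary divisor back to $\sum k_ip_i$. Every point over the singular locus of $Y[\ell]$ is a node whose branches map to the two adjacent components, with equal contact orders. The map is stable if it has finitely many automorphisms, where automorphisms may rescale the bubbles. The map $f$ is the stabilization of $\tC\to Y[\ell]\to Y$.

Call a component of $\tC$ a \emph{tube} if it covers a fiber of a bubble, is totally ramified over both ends of that fiber, and has no other special points. A component that is contracted in $Y$ is either contracted in $Y[\ell]$, and then has at least three special points, or it covers a fiber of a bubble, and then all its points over the two ends are special. So it has at least three special points unless it is a tube, which has two. Consequently \emph{$c$ contracts the tubes and nothing else}.

\subsection{Orbifold stable maps}\label{sec:orbmaps}
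Here $\tC$ is a twisted curve with coarse space $C$. A lift of $f$ to $Y_r$ consists of a line bundle $R$ on $\tC$, a section $\sigma$, and an isomorphism
\[
(R^{\otimes r},\sigma^r)\simeq c^*(f^*\cO_Y(E),s).
\]
The stabilizers of $\tC$ are required to act faithfully on the fibers of $R$.

Consider a branch of $\tC$ over a point $x\in C$, with stabilizer $\mu_m$ and coordinate $z$, so that $z^m$ is a coordinate on the coarse branch. To say that $R$ has age $b/m\in[0,1)$ there is to say that its local sections have the form $z^bh(z^m)$. If $s$ is not identically zero on the branch, taking $r$-th powers gives
\begin{equation}\label{eq:age}
\ord_x s\equiv r\cdot\age_x R\pmod r.
\end{equation}
The age is $k_i/r$ at $p_i$ and $0$ at an unmarked smooth point. Nodes are balanced, so the ages on the two branches at a node add up to an integer.

\subsection{A cartesian square}
In both theories the square
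\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
K(X)\ar[r]^{j}\ar[d]_\eps & K(V)\ar[d]^\eps\\
M(X,D)\ar[r]^{\iota} & M(V,P)
}}
\end{equation}
is cartesian. Indeed, $X_r=X\times_VV_r$, and every family of expansions of $X$ is likewise the base change of the corresponding family for $V$. Thus a family in $K(V)$ factors through $X_r$, or through the expansion of $X$, exactly when its underlying stable map factors through $X$. The contact and stability conditions are the same for the two targets.

\section{The model case}

Theorem~\ref{thm:model} follows from two lemmas. The first contains all that we need to know about the geometry of $K(V)$. The second concerns only ordinary stable maps.

\begin{lemma}\label{lem:zeros}
The following hold in both theories.
\begin{enumerate}
\item If $(C,u,s)$ is in the image of $K(V)$, then every isolated zero of $s$ is a marked point.
\item The morphism $\eps$ restricts to an isomorphism $\eps^{-1}(M^\circ)\to U$.
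\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
Let $Z\subset M(V,P)$ be a closed substack disjoint from $M^\circ$. Suppose that, at each point of $Z$, every isolated zero of $s$ is marked. Then $\dim Z<d$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:zeros} for relative maps}
(1) Let $x$ be an isolated zero of $s$. If $\ell=0$, then $x$ is marked by definition. Suppose $\ell>0$. The section $s$ vanishes identically on every component of $C$ that comes from a bubble, so no such component passes through $x$. A branch of $C$ at $x$ therefore comes from a component of $\tC$ mapping to $V$, and it meets $P$ at a node of $\tC$. The other component at this node maps to $Q_1$. Its image in $C$ contains $x$, so it must be contracted by $c$, and it is a tube. If $\ell>1$, the far end of this tube is a node, and for the same reason the next component is a tube in $Q_2$. Continuing, we obtain a chain of tubes, contracted to $x$, that ends on the boundary divisor. Its end point is marked, and so is $x$.

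(2) Over $M^\circ$ the section $s$ vanishes on no component, so every component of $\tC$ in a bubble is a tube. Any rescaling of a bubble lifts to the tubes in it, so stability forces $\ell=0$ and $\tC=C$. Having $\ell=0$ is an open condition, and a family of relative maps with unexpanded target is a family of maps to $V$ with $\divisor(s)=\sum k_ip_i$. Thus $\eps^{-1}(M^\circ)=U$. \qed

\subsection{Proof of Lemma~\ref{lem:zeros} for orbifold maps}
(1) Suppose $x$ is an unmarked isolated zero of $s$. Let $C'$ be the union of the one or two components through $x$, and let $e>0$ be the sum of the orders of $s$ along the branches at $x$. The ages of these branches add up to an integer, so $r$ divides $e$ by \eqref{eq:age}. On the other hand, $s$ vanishes identically on no component of $C'$, so \eqref{eq:bound} gives
\[
0<e\le\deg u^*L|_{C'}<r.
\]
This is a contradiction.

(2) Write $k_i/r=b_i/m_i$ in lowest terms, and consider a family in $\eps^{-1}(M^\circ)$ over any base. By faithfulness, the $i$-th marked gerbe $\Sigma_i$ has stabilizer $\mu_{m_i}$. Since $C$ is smooth over the base, $\tC$ is canonically the stack obtained from $C$ by taking the $m_i$-th root of each $p_i$ \cite[Theorem~4.2.1]{AGV}. The local form $z^{b_i}h(z^{m_i})$ is valid in families, and shows that $\sigma$ comes from a section of $R(-\sum b_i\Sigma_i)$. On each fiber this bundle has degree zero and the section is not identically zero, so the section vanishes nowhere. We obtain a unique isomorphism
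\[
(R,\sigma)\simeq\bigl(\cO_{\tC}({\textstyle\sum} b_i\Sigma_i),1\bigr).
\]
Taking $r$-th powers gives $\divisor(s)=\sum k_ip_i$. Conversely, the displayed formula lifts any family in $U$ to $K(V)$, and we have just seen that the lift is unique up to unique isomorphism. \qed

\subsection{Proof of Lemma~\ref{lem:count}}
Since $T_P$ is globally generated, we have $H^1(C,u^*T_P)=0$ for every genus $0$ stable map $u$. Hence $\oM_{0,n}(P,\beta)$ is smooth over the stack of prestable curves, and the locus where $C$ has exactly $\delta$ nodes has dimension $d-1-\delta$, if it is not empty. It suffices to show that the fiber of $Z$ over a point $(C,u)$ of this locus has dimension at most $\delta$.

Let $s$ lie in that fiber. On each of the $\delta+1$ components of $C$, either $s$ is identically zero or its divisor is supported on the special points. This leaves finitely many possibilities for the set of components where $s$ vanishes and for the divisors on the others. Fix one of them. Then $s$ is determined by one scalar for each component on which it is not identically zero.

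If $s$ vanishes on some component, there are at most $\delta$ scalars. If it vanishes on none, then $\delta\ge1$, because $Z$ misses $M^\circ$. In this case all zeros are isolated, so $s$ is nonzero at every node, and one scalar determines all the others. Either way there are at most $\delta$ parameters. \qed

\subsection{Proof of Theorem~\ref{thm:model}}
The virtual dimension of $K(V)$ is
\begin{align*}
&(\dim V-3)+n+\bigl(c_1(T_P)+c_1(L)\bigr)\cdot\beta-{\textstyle\sum} k_i &&\text{(relative)},\\
&(\dim V-3)+n+\bigl(c_1(T_P)+\tfrac1r c_1(L)\bigr)\cdot\beta-\tfrac1r{\textstyle\sum} k_i &&\text{(orbifold)}.
\end{align*}
Both numbers equal $d$. By Lemma~\ref{lem:zeros}(2), the open substack $K^\circ=\eps^{-1}(M^\circ)$ is smooth of this dimension, so the virtual class restricts to its fundamental class. By excision,
\[
[K(V)]^\vir=[\overline{K^\circ}]+\alpha,
\]
where $\alpha$ is a $d$-cycle supported on $K(V)\smallsetminus K^\circ$. The image of this complement is closed, since $\eps$ is proper. It has dimension less than $d$ by Lemmas~\ref{lem:zeros}(1) and~\ref{lem:count}. Thus $\eps_*\alpha=0$. Finally $\eps_*[\overline{K^\circ}]=[\overline U]$, again by Lemma~\ref{lem:zeros}(2). \qed

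\section{Virtual fundamental classes}

What remains is to check that virtual classes are functorial for the embedding $X\subset V$. We denote the projection of any universal curve by $\pi$, and its map to the target by $f$.

\subsection{Virtual pullbacks}\label{sec:pullbacks}
A morphism $h$ of Deligne--Mumford type with a perfect relative obstruction theory $\mathbb E_h\to\LL_h$ has a virtual pullback $h^!$. If $h$ is a closed embedding with ideal $I$, and $\mathbb E_h=F^\vee[1]$ for a vector bundle $F$, then $h^!$ depends only on the surjection $F^\vee\to I/I^2$. Any such surjection defines a pullback: one specializes to the normal cone, embeds it in $F$, and intersects with the zero section. We use the following two properties.
\begin{itemize}
\item[(P)] In a cartesian square of Deligne--Mumford stacks such as \eqref{eq:square}, suppose that $\eps$ is proper and that $j^!$ is defined by the pullback of the data defining $\iota^!$. Then $\eps_*j^!=\iota^!\eps_*$ \cite[Theorem~4.1]{Man}.
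\item[(F)] Let $j:K\to K'$ and $\rho:K'\to\fB$ be morphisms of algebraic stacks of finite type, with $K$ and $K'$ Deligne--Mumford. Suppose that perfect obstruction theories for $\rho$, $\rho j$ and $j$ form a morphism from a distinguished triangle $j^*\mathbb E_\rho\to\mathbb E_{\rho j}\to\mathbb E_j$ to the triangle $j^*\LL_\rho\to\LL_{\rho j}\to\LL_j$. Then $(\rho j)^!=j^!\rho^!$ \cite[Theorem~4.8]{Man}.
\end{itemize}

\subsection{Obstruction theories}\label{sec:obs}
Let $\cC\to\fB$ be a family of possibly twisted prestable curves, let $\cY\to\cC$ be smooth, and let $\rho:K\to\fB$ be an open substack of the stack of sections of $\cY\to\cC$. Write $\pi_!=R\pi_*(-\otimes\omega_\pi)[1]$ for the left adjoint of $\pi^*$, so that $\pi_!(G^\vee)=(R\pi_*G)^\vee$ for a vector bundle $G$. The differential of the universal section is a map $f^*\Omega_{\cY/\cC}\to\LL_{\cC_K/\cC}=\pi^*\LL_\rho$. Its adjoint
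\begin{equation}\label{eq:pot}
\pi_!f^*\Omega_{\cY/\cC}\to\LL_\rho
\end{equation}
is the usual perfect obstruction theory for a space of maps \cite[Section~6]{BF}, \cite[Section~4.5]{AGV}.

In each of our theories $K(Y)$ has this form, and
\begin{equation}\label{eq:vir}
[K(Y)]^\vir=\rho_Y^!\,\xi,
\end{equation}
where \emph{the family $\cC\to\fB$ and the class $\xi\in A_*(\fB)$ do not depend on $(Y,E)$}. The data are given below. We may replace $\fB$ by an open substack of finite type containing the image of $K(V)$.

\subsubsection{Orbifold maps}
Here $\fB$ is the stack of twisted curves, $\cY=\cC\times Y_r$, and $\xi=[\fB]$. Formula \eqref{eq:vir} is the definition of the virtual class \cite[Section~4.5]{AGV}.

\subsubsection{Relative maps}
Here $\fB$ is the stack of prestable relative maps to $(\sA,B\Gm)$ and $\cY=\cC\times_\sA Y$. Indeed, a map to an expansion of $Y$ is a map to an expansion of $\sA$ together with a lift along $Y\to\sA$. Accordingly, \eqref{eq:pot} forms a compatible triple with Li's obstruction theories for $K(Y)$ and for $\fB$. This is \cite[Lemma~A(iv),(v)]{AMW}, and \eqref{eq:vir} is deduced from it in \cite[Section~2.2]{AMW}, with $\xi$ the virtual class of $\fB$. That paper goes on to compute $\xi$ by a density argument, but we have no need to know what $\xi$ is.

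\section{Proof of Theorem~\ref{thm:pullback}}

\subsection{The homomorphism $\iota^!$}
Let $N$ be the normal bundle of $X$ in $V$. By transversality, $N$ is a quotient of $T_V(-\log P)|_X$. The bundle $T_V(-\log P)$ is an extension of the pullback of $T_P$ by the trivial line bundle spanned by the Euler vector field. Hence $H^1(C,f^*N)=0$ for every genus $0$ stable map $f:C\to X$, and $F=R\pi_*f^*N$ is a vector bundle on $M(X,D)$.

Let $I$ be the ideal of $\iota$. Pulling back the local equations of $X$ in $V$ by the universal map gives $f^*N^\vee\to\pi^*(I/I^2)$, and by adjunction
\begin{equation}\label{eq:conormal}
F^\vee\to I/I^2.
\end{equation}
This is surjective. To see it, write the image as $I'/I^2$. The equations of $X$ vanish on the universal curve over the substack defined by $I'$. That substack therefore lies in $M(X,D)$, so $I'=I$. We let $\iota^!$ be the pullback defined by \eqref{eq:conormal}. Its definition refers to neither theory.

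\subsection{Compatibility of obstruction theories}
Let $\cX\subset\cV$ be the stacks $\cY$ of Section~\ref{sec:obs} for $Y=X$ and $Y=V$. Both are smooth over $\cC$, and $\cX=\cV\times_VX$ has the same codimension in $\cV$ as $X$ has in $V$. So $\LL_{\cX/\cV}$ is the pullback of $N^\vee[1]$. The universal sections form a commutative diagram
\[
\xymatrix{
\cC_{K(X)}\ar[r]\ar[d] & \cC_{K(V)}\ar[r]\ar[d] & \cC\ar@{=}[d]\\
\cX\ar[r] & \cV\ar[r] & \cC.
}
\]
It induces a morphism between the triangles of cotangent complexes of the two rows. By adjunction we obtain a morphism of distinguished triangles on $K(X)$:
\[
\xymatrix{
\pi_!f^*\Omega_{\cV/\cC}\ar[r]\ar[d] & \pi_!f^*\Omega_{\cX/\cC}\ar[r]\ar[d] & \pi_!f^*N^\vee[1]\ar[d]\\
j^*\LL_{\rho_V}\ar[r] & \LL_{\rho_X}\ar[r] & \LL_j.
}
\]
The first two vertical arrows are the obstruction theories \eqref{eq:pot}.

We identify the third. The universal map to $V$ factors through the projection $c$ to the underlying curve, which is pulled back from $M(V,P)$. Since $c$ is a contraction of rational chains or a coarse moduli map, $Rc_*\cO=\cO$, compatibly with base change. Therefore $\pi_!f^*N^\vee=\eps^*F^\vee$. Let $J$ be the ideal of $j$; it is generated by $I$, because \eqref{eq:square} is cartesian. In degree $-1$, the third arrow is adjoint to the map $f^*N^\vee\to\pi^*(J/J^2)$ that pulls back the equations of $X$. These equations pull back through $c$, so the arrow is the composite surjection
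\[
\eps^*F^\vee\to\eps^*(I/I^2)\to J/J^2
\]
induced by \eqref{eq:conormal}. Thus the third arrow is a perfect obstruction theory for $j$, and the resulting $j^!$ satisfies the hypotheses of both (F) and (P).

\subsection{Conclusion}
By \eqref{eq:vir} and (F),
\[
[K(X)]^\vir=\rho_X^!\xi=j^!\rho_V^!\xi=j^![K(V)]^\vir.
\]
Applying $\eps_*$ and using (P) gives $\eps_*[K(X)]^\vir=\iota^!\eps_*[K(V)]^\vir$. This proves Theorem~\ref{thm:pullback}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{ACFW13}

\bibitem[ACFW13]{ACFW}
D.~Abramovich, C.~Cadman, B.~Fantechi, and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra \textbf{41} (2013), 2346--2386.

\bibitem[ACW17]{ACW}
D.~Abramovich, C.~Cadman, and J.~Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. \textbf{4} (2017), 472--500.

\bibitem[AGV08]{AGV}
D.~Abramovich, T.~Graber, and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

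\bibitem[AMW14]{AMW}
D.~Abramovich, S.~Marcus, and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014), 1611--1667. Numbering as in arXiv:1207.2085.

\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[BF97]{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[BNR24]{BNR}
L.~Battistella, N.~Nabijou, and D.~Ranganathan, \emph{Gromov--Witten theory via roots and logarithms}, Geom. Topol. \textbf{28} (2024), 3309--3355.

\bibitem[Cad07]{Cad}
C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[CC08]{CC}
C.~Cadman and L.~Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. \textbf{219} (2008), 316--343.

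\bibitem[Cru25]{Cru}
R.~Crumplin, \emph{Moduli spaces of twisted maps to smooth pairs}, arXiv:2501.15171.

\bibitem[FWY20]{FWY}
H.~Fan, L.~Wu, and F.~You, \emph{Structures in genus-zero relative Gromov--Witten theory}, J. Topol. \textbf{13} (2020), 269--307.

\bibitem[Gat02]{Gat}
A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002), 171--203.

\bibitem[Gat03]{GatH}
A.~Gathmann, \emph{Gromov--Witten invariants of hypersurfaces}, Habilitationsschrift, TU Kaiserslautern, 2003.

\bibitem[Li01]{Li1}
J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001), 509--578.

\bibitem[Li02]{Li2}
J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem[Man12]{Man}
C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

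\bibitem[TY20]{TY}
H.-H.~Tseng and F.~You, \emph{Higher genus relative and orbifold Gromov--Witten invariants}, Geom. Topol. \textbf{24} (2020), 2749--2779.

\end{thebibliography}

\end{document}
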